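# The exact modulus of continuity of log-concave densities in the half-space distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schuhmacher, Hüsler and Dümbgen proved that weak convergence of log-concave distributions on $\mathbb R^d$ implies convergence of the densities, uniformly on closed sets of continuity points and in exponentially weighted $L^1$. We prove a quantitative form of this theorem with optimal exponents. If two log-concave distributions differ by at most $\delta$ on every half-space, their largest possible total variation distance has exact order $\delta^{2/3}$ for $d=1$, $\delta^{4/7}$ for $d=2$, $\sqrt{\delta\log(1/\delta)}$ for $d=3$, and $\delta^{2/(d+1)}$ for $d\ge4$. No normalisation, smoothness or support condition is needed. We also find the optimal exponents for the weighted and the locally uniform convergence.

## 1. Introduction

Let $\mathcal F_d$ be the set of log-concave probability densities on $\mathbb R^d$. For $u\in L^1(\mathbb R^d)$ put
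$$\|u\|_{\mathcal H}=\sup\Big\{\Big|\int_Hu\Big|:\ H\text{ a half-space}\Big\}.$$
Thus $\|f-g\|_{\mathcal H}$ is the largest Kolmogorov distance between corresponding one-dimensional marginals. For probability densities, $f_n\to f$ weakly if and only if $\|f_n-f\|_{\mathcal H}\to0$ (Ranga Rao [15]).

### Known results

The main theorem of Schuhmacher, Hüsler and Dümbgen [16, Theorem 2.1] says that if $f_n,f\in\mathcal F_d$ and $f_n\to f$ weakly, then:

1. $f_n\to f$ uniformly on every closed set of continuity points of $f$;
2. $\int e^{A}|f_n-f|\to0$ for every sublinear $A$ such that $fe^A\to0$ at infinity.

They apply this to confidence sets defined by $\|\cdot\|_{\mathcal H}$. Cule and Samworth [5] treated the weights $A(x)=a|x|$, and Han and Wellner [9] proved analogues for $s$-concave densities. These results give no rates. The best quantitative results that I know are as follows.

* Meckes and Meckes [14] proved $\|f-g\|_1\le C\sqrt{d\cdot d_{BL}(f,g)}$ for isotropic $f,g\in\mathcal F_d$, where $d_{BL}$ is the bounded Lipschitz distance. Marsiglietti and Pandey [13] extended such comparisons to $s$-concave measures.
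* For $d=1$ and standard Gaussian $g$, Brehm, Hinow, Vogt and Voigt [3] proved $\|f-g\|_1\le C\sqrt{\delta\log(e/\delta)}$, where $\delta=\|f-g\|_{\mathcal H}$. The better bound $C\delta^{2/3}$ for $d=1$ follows easily from the known $L^1$-approximation of log-concave densities within $\varepsilon$ by $O(\varepsilon^{-1/2})$ linear pieces [6]. I claim no novelty for that upper bound.
* For densities on a ball with bounded $L^2$-Sobolev norm of order $m$, Gerber, Jiang, Polyanskiy and Sun [7] proved $\|f-g\|_1\le C\delta^{2m/(2m+d+1)}$. Log-concave densities may jump, so in general only $m<1/2$ is available. This gives exponents below $1/(d+2)$.
* For isotropic densities on a fixed ball, the exponent $1/(d+2)$ follows by combining [14] with the quantitative Cramér–Wold theorem of Bobkov and Götze [2]. The latter is optimal for general measures; see [17].

### New results

Throughout,
$$\theta=\frac4{d+5},\qquad\beta=\frac2{d+1},\qquad\alpha=\min(\theta,\beta),\qquad
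\omega(\delta)=\begin{cases}\delta^{\alpha},&d\ne3,\\ \sqrt{\delta\log(e/\delta)},&d=3.\end{cases}$$
Note that $\theta=\beta$ exactly when $d=3$.

**Theorem 1.** *For every $d\ge1$ there are $c_d,C_d>0$ such that, for all $\delta\in(0,1]$,*
$$c_d\,\omega(\delta)\ \le\ \sup\big\{\|f-g\|_1:\ f,g\in\mathcal F_d,\ \|f-g\|_{\mathcal H}\le\delta\big\}\ \le\ C_d\,\omega(\delta).$$

In the next theorem the choice of origin is harmless, because a translation changes a sublinear function by a bounded amount.

**Theorem 2.** *Let $f\in\mathcal F_d$ with $0\in\operatorname{int}\{f>0\}$. Let $A:\mathbb R^d\to\mathbb R$ be sublinear with $fe^A\to0$ at infinity. Then*
$$\rho_*:=\inf\{\rho>0:\ \sup f^\rho e^A<\infty\}<1 .$$
*Statements (i) and (ii) below hold for all sufficiently small $\delta>0$ and all $g\in\mathcal F_d$ with $\|f-g\|_{\mathcal H}\le\delta$. The constants do not depend on $g$ or $\delta$.*

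*(i) With $t=\delta^{1/(d+1)}$,*
$$f\Big(\frac{x}{1-t}\Big)-Ct\ \le\ g(x)\ \le\ f\big((1-t)x\big)+Ct\qquad\text{for all }x\in\mathbb R^d .$$
*In particular, $\sup_S|f-g|\le C_S\,\delta^{1/(d+1)}$ for every compact $S\subset\operatorname{int}\{f>0\}$.*

*(ii) If $\rho_*<1-\alpha$, then $\int e^A|f-g|\le C\omega(\delta)$. In all cases,*
$$\int e^A|f-g|\le C_\gamma\,\delta^\gamma\qquad\text{for }0<\gamma<\min(\alpha,1-\rho_*).$$

*(iii) These exponents are optimal. For some $f$ and $S$, the exponent $1/(d+1)$ in (i) cannot be increased. For some compactly supported $f$, (ii) fails for every $A$ and every $\gamma>\alpha$. For every pair $(f,A)$ with $\rho_*>0$, (ii) fails for every $\gamma>1-\rho_*$.*

Theorem 2 contains the theorem of [16]. For the weighted convergence this is immediate. For the uniform convergence, note that $f$ vanishes at infinity. By compactness, both bounds in (i) therefore tend to $f$ uniformly on any closed set of continuity points.

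Theorem 1 also strengthens the statistical application in [16]. The confidence set used there consists of all log-concave laws within half-space distance $cn^{-1/2}$ of the empirical distribution. Its total variation diameter is $O(\omega(n^{-1/2}))$ for every sample, with a constant depending only on $c$ and $d$.

All results here concern fixed dimension. I do not track how the constants depend on $d$.

### Method and notation

On an ellipsoid where $f$ is nearly constant, convexity provides two derivatives in $L^1$. Fourier smoothing, as used in [7, 17], then gives the exponent $\theta$.

We cover space by such ellipsoids, in the spirit of the cap coverings of Bárány and Larman [1]. The ellipsoids come from the covariances of exponential tilts, a device used by Klartag [11] and by Bubeck and Eldan [4]. Counting them produces the exponent $\beta$. A similar competition between interior and boundary occurs in log-concave density estimation [10].

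In dimension three, plain counting gives only $\sqrt\delta\log(1/\delta)$. The correct power of the logarithm comes from an additional affine surface area estimate, Lemma 8(b).

We write $B(x,r)$ for a closed ball, $B_r=B(0,r)$, and $|K|$ for volume. Surface measure on $S^{d-1}$ is denoted by $\sigma$; for $d=1$ it is counting measure. In Sections 2–5, the constants $c,C$ and those implicit in $\lesssim,\asymp,O(\cdot)$ depend only on $d$, unless indicated otherwise. For an invertible affine map $T$ we have $\|u\circ T\|_{\mathcal H}=\|u\|_{\mathcal H}/|\det T|$.

## 2. A local inequality

Let $s=(d+1)/2$, so that $\theta=2/(s+2)$. Fix a smooth even probability density $\varphi$ supported in the open unit ball, and let $\varphi_h=h^{-d}\varphi(\cdot/h)$.

**Lemma 3.** *For $u\in L^1(\mathbb R^d)$,*
$$\|u*\varphi_h\|_\infty\lesssim h^{-d}\|u\|_{\mathcal H}\qquad(h>0),\tag{1}$$
$$\int_{B_1}|u*\varphi_h|\lesssim h^{-s}\|u\|_{\mathcal H}\qquad(0<h\le1).\tag{2}$$

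*Proof.* Write $\|\psi\|_{(s)}^2=\int(1+|\xi|^2)^s|\hat\psi(\xi)|^2d\xi$. We first show that, for smooth $\psi$ supported in $B_2$,
$$\Big|\int\psi u\Big|\lesssim\|\psi\|_{(s)}\|u\|_{\mathcal H}.\tag{3}$$
Fourier inversion in polar coordinates gives $\psi(x)=\int k_e(e\cdot x)\,d\sigma(e)$, where
$$k_e(t)=\frac1{2(2\pi)^d}\int_{\mathbb R}|r|^{d-1}\hat\psi(re)\exp(irt)\,dr .$$
Each $k_e$ is smooth and vanishes at infinity. Up to a constant, the Fourier transform of $k_e'$ is the $C^1$ function $m_e(r)=r|r|^{d-1}\hat\psi(re)$. By Cauchy–Schwarz and Plancherel, $\|k_e'\|_1\lesssim\|m_e\|_2+\|m_e'\|_2$. Hence
$$\int\|k_e'\|_1^2\,d\sigma(e)\lesssim\int\Big[(|\xi|^{d+1}+|\xi|^{d-1})|\hat\psi|^2+|\xi|^{d+1}|\nabla\hat\psi|^2\Big]d\xi\lesssim\|\psi\|_{(s)}^2+\sum_j\|x_j\psi\|_{(s)}^2 .$$
The right side is $\lesssim\|\psi\|_{(s)}^2$, since multiplication by a fixed test function is bounded on Sobolev spaces. Now (3) follows from
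$$\int k_e(e\cdot x)u(x)\,dx=\int_{\mathbb R}k_e'(t)\Big(\int_{e\cdot x\ge t}u\Big)dt .$$

For (1), apply (3) to $\varphi$ and $z\mapsto u(x+hz)$. For (2), take $\psi=\big(\mathbf 1_{B_1}\operatorname{sign}(u*\varphi_h)\big)*\varphi_h$, which satisfies $\|\psi\|_{(s)}\lesssim h^{-s}$. ∎

**Lemma 4.** *Let $f,g$ be integrable log-concave functions. For all $x\in\mathbb R^d$ and $h>0$,*
$$g(x)\ge\inf_{B(x,h)}f-Ch^{-d}\|f-g\|_{\mathcal H}.$$

*Proof.* The convex set $\{g>g(x)\}$ does not contain $x$. So $g\le g(x)$ on some open half-space with $x$ on its boundary. The intersection of this half-space with $B(x,h)$ contains an open ball of radius $h/2$, with centre $y$ say. Then $g(x)\ge g*\varphi_{h/2}(y)$ and $f*\varphi_{h/2}(y)\ge\inf_{B(x,h)}f$. Apply (1). ∎

**Lemma 5.** *Let $f,g$ be integrable log-concave functions with $\|f-g\|_{\mathcal H}\le\eta$, where $\eta>0$. If $|\log f|\le a\le1$ on $B_6$, then*
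$$\int_{B_1}(f-g)_+\lesssim\eta+a^{1-\theta}\eta^\theta .$$

*Proof.* The left side is at most $e|B_1|$, so we may assume that $\eta$ is below a small dimensional constant. Put $W=-\log g$ and $b=a+C'\eta\le2$, where $C'\ge1$ is a sufficiently large dimensional constant.

By Lemma 4, $g\ge e^{-a}-C\eta$ on $B_5$, so $W\le b$ there. Let $x\in B_3$. By (1), some $y\in B(x,1)$ satisfies $g(y)\le e^a+C\eta$, and hence $W(y)\ge-b$. Convexity gives $W(x)\ge2W(y)-W(2y-x)\ge-3b$. Thus $|W|\le3b$ on $B_3$, and $W$ is $O(b)$-Lipschitz on $B_2$.

For $|y|\le1$, the second difference $D_yW(x)=W(x+y)+W(x-y)-2W(x)$ is nonnegative on $B_2$. Fix a smooth $\zeta\ge\mathbf 1_{B_1}$ supported in $B_2$. Then
$$\int_{B_1}D_yW\le\int_{B_2}\zeta\,D_yW=\int_{B_3}W\,D_y\zeta\lesssim b|y|^2 .$$
Taylor expansion of the exponential gives $|D_yg|\lesssim D_yW+b^2|y|^2$ on $B_1$. Since $g*\varphi_h-g=\frac12\int D_yg\,\varphi_h(y)\,dy$, we get $\int_{B_1}|g-g*\varphi_h|\lesssim bh^2$ for $h\le1$. The same bound holds for $f$. By (2),
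$$\int_{B_1}|f-g|\lesssim bh^2+\eta h^{-s}.$$
Choose $h=(\eta/b)^{1/(s+2)}\le1$. The bound becomes $b^{1-\theta}\eta^\theta\lesssim a^{1-\theta}\eta^\theta+\eta$. ∎

## 3. Ellipsoids adapted to a log-concave density

In this section $f=e^{-V}\in\mathcal F_d$ is smooth and positive, and $\min V=0$. For $k\ge1$ let $K_k=\{V\le k\}$. We have $|K_1|\le e$, and $K_k$ lies in the $k$-fold dilate of $K_1$ about a minimiser of $V$. Hence $|K_k|\le ek^d$.

We use two standard facts. First, every isotropic $p\in\mathcal F_d$ (mean zero, identity covariance) satisfies
$$p\asymp1\ \text{ on }B_{1/9},\qquad p(z)\le Ce^{-c|z|}\ \text{ on }\mathbb R^d.\tag{4}$$
The first estimate is in [12, Theorem 5.14]. The second follows from it by [16, Lemma 3.3].

Second, let $\Lambda(\xi)=\log\int e^{\xi\cdot y}f(y)\,dy$, and let $I\ge0$ be its Legendre transform. Then $\nabla\Lambda$ is a diffeomorphism from the open set $\{\Lambda<\infty\}$ onto $\mathbb R^d$, with inverse $\nabla I$; see for example [8, Section 2]. Consequently
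$$f_x(y)=f(y)\exp\big(\nabla I(x)\cdot(y-x)+I(x)\big)$$
is a log-concave probability density with mean $x$ and covariance $\Sigma_x=(\nabla^2I(x))^{-1}$. Define
$$|h|_x=|\Sigma_x^{-1/2}h|,\qquad E(x,r)=x+\Sigma_x^{1/2}B_r,\qquad v(x)=\det\Sigma_x^{1/2}.$$
For a smooth function $F$, write $|\nabla F|_*(x)=|\Sigma_x^{1/2}\nabla F(x)|$.

**Lemma 6.** *There is $r_0=r_0(d)\in(0,1/9]$ such that:*

*(a) $I=V-\log v+O(1)$.*

*(b) $|\nabla I|_*\gtrsim1$ on $\{I\ge1\}$.*

*(c) If $y\in E(x,r_0)$, then $|V(y)-V(x)|\lesssim(1+V(x))\,|y-x|_x$ and $\frac12|\cdot|_x\le|\cdot|_y\le2|\cdot|_x$. In particular, $2^{-d}\le v(y)/v(x)\le2^d$.*

*Proof.* Fix $x$ and put $q=\Sigma_x^{1/2}\nabla I(x)$. The density $p(z)=v(x)f_x(x+\Sigma_x^{1/2}z)$ is isotropic. Statement (a) says that $p(0)\asymp1$, which is part of (4).

Next, $e^{I(x)}=\int e^{-q\cdot z}p(z)\,dz$. By (4), this is less than $e$ when $|q|$ is below a dimensional constant. This proves (b).

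By (4) again,
$$G(z):=V(x+\Sigma_x^{1/2}z)-V(x)=q\cdot z+O(1)\qquad(z\in B_{1/9}).$$
Since $V\ge0$, we get $|q|\lesssim1+V(x)$, and so $|G|\lesssim1+V(x)$ on $B_{1/9}$. As $G$ is convex and $G(0)=0$, it follows that $|G(z)|\lesssim(1+V(x))|z|$ there. This is the first claim in (c).

The second claim is the usual self-concordance argument (compare [4]). Differentiating $\nabla^2I=(\nabla^2\Lambda\circ\nabla I)^{-1}$ gives
$$D^3I(x)[h,l,l]=-\int(z\cdot\Sigma_x^{-1/2}h)(z\cdot\Sigma_x^{-1/2}l)^2p(z)\,dz=O(|h|_x|l|_x^2).$$
Along $x_t=x+th$ we therefore have $\big|\frac d{dt}\log|l|_{x_t}\big|\lesssim|h|_{x_t}$. Taking $l=h$ shows that $1/|h|_{x_t}$ is $O(1)$-Lipschitz in $t$. Thus $|h|_{x_t}\le2|h|_x$ for $t\in[0,1]$ when $|h|_x$ is small. Integrating the inequality for general $l$ finishes the proof. ∎

For a smooth $F:\mathbb R^d\to\mathbb R$ with positive definite Hessian, let
$$J_F=\langle\operatorname{cof}(\nabla^2F)\nabla F,\nabla F\rangle,\qquad\text{where }\operatorname{cof}M=(\det M)M^{-1}.$$
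For a unit vector $n$, the number $\langle(\operatorname{cof}M)n,n\rangle$ is the determinant of the quadratic form $M$ restricted to $n^\perp$. Hence $\operatorname{cof}$ is monotone on positive definite matrices. Note also that $J_I=(|\nabla I|_*/v)^2$.

The next lemma is a crude form of the affine isoperimetric inequality.

**Lemma 7.** *For such $F$, every convex body $K$, and $\tau_1<\tau_2$,*
$$\int_{K\cap\{\tau_1\le F\le\tau_2\}}J_F^{1/(d+1)}\lesssim(\tau_2-\tau_1)\,|K|^{(d-1)/(d+1)}.$$

*Proof.* For $d=1$ the integrand is $|F'|$, and the integral is at most $2(\tau_2-\tau_1)$.

Let $d\ge2$. Both sides are invariant under volume-preserving affine maps. By John's theorem we may assume that $K$ lies in a ball of radius $O(|K|^{1/d})$. A regular level set of $F$ has Gauss curvature $\kappa=J_F/|\nabla F|^{d+1}$. By the coarea formula, the integral equals
$$\int_{\tau_1}^{\tau_2}\int_{K\cap\{F=\tau\}}\kappa^{1/(d+1)}\,dS\,d\tau .$$
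The Gauss map of a level set is injective, so $\int\kappa\,dS\le\sigma(S^{d-1})$. By monotonicity of surface area for convex sets, $K\cap\{F=\tau\}$ has area $O(|K|^{(d-1)/d})$. Apply Hölder's inequality to the inner integral. ∎

Part (a) below is a variant of the wet-part bound; see [1] for convex bodies and the discussion in [8] for log-concave measures. Part (b) is the estimate needed in the critical dimension.

**Lemma 8.** *Let $k\ge1$.*

*(a) For all $w>0$, $\ |K_k\cap\{v\le w\}|\lesssim k^{d+1}w^\beta$.*

*(b) If $d=3$ and $L\ge1$, then*
$$\int_{K_k\cap\{I\le L\}}\Big(\frac{|\nabla V|_*}{v}\Big)^{1/2}\lesssim k^4\sqrt L .$$

*Proof.* (a) Since $|K_k|\le ek^d$, we may assume that $w$ is below a small dimensional constant. Consider the set $K_k\cap\{w/2<v\le w\}$. By Lemma 6(a), on this set $I\ge1$ and $I$ takes values in an interval of length $O(k)$. By Lemma 6(b), $J_I^{1/(d+1)}\gtrsim w^{-\beta}$ there. Lemma 7 bounds the volume of the set by $Ck^{d+1}w^\beta$. Sum over $w,w/2,w/4,\dots$.

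(b) Put $F=V+I/L$. Then $\nabla^2F\ge L^{-1}\nabla^2I$, so monotonicity of $\operatorname{cof}$ gives $J_F\ge L^{-2}(|\nabla F|_*/v)^2$. Since $\nabla V=\nabla F-L^{-1}\nabla I$,
$$\Big(\frac{|\nabla V|_*}{v}\Big)^{1/2}\le L^{1/2}J_F^{1/4}+L^{-1/2}J_I^{1/4}.$$
On the domain of integration, $0\le F\le k+1$ and $0\le I\le L$. By Lemma 7, the integral is $\lesssim\big(L^{1/2}(k+1)+L^{-1/2}L\big)|K_k|^{1/2}$. ∎

## 4. The upper bound

**Proposition 9.** *Let $f,g\in\mathcal F_d$ and $\delta\in(0,1]$ satisfy $\|f-g\|_{\mathcal H}\le\delta$. Let $0\le\rho<1$. Then*
$$\int_{\{f>0\}}\Big(\frac{\sup f}{f}\Big)^{\rho}(f-g)_+\le
\begin{cases}C_{d,\rho}\,\omega(\delta)&\text{if }\rho<1-\alpha,\\ C_{d,\rho,\gamma}\,\delta^\gamma&\text{if }0<\gamma<\min(\alpha,1-\rho).\end{cases}$$

Since $\|f-g\|_1=2\int(f-g)_+$, the case $\rho=0$ is the upper bound in Theorem 1.

*Proof.* Convolving $f$ and $g$ with the same Gaussian preserves log-concavity and does not increase $\|f-g\|_{\mathcal H}$. As the variance tends to zero, the densities converge almost everywhere and their suprema converge. By Fatou's lemma we may assume that $f$ is smooth and positive. After a dilation, $\sup f=1$. We are then in the setting of Section 3.

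Put $\lambda=\sqrt{\log(e/\delta)}$ if $d=3$, and $\lambda=1$ otherwise. For an integer $k\ge1$ let
$$S_k=\{k-1\le V<k\},\qquad\varepsilon=e^k\delta .$$
Write $X\preccurlyeq Y$ if $X\le Ck^CY$ with $C=C(d)$. We claim that
$$\int_{S_k}(f-g)_+\preccurlyeq\lambda\,e^{-k}\min(1,\varepsilon)^\alpha.\tag{5}$$

Suppose (5) holds. Then for any $0<\gamma'\le\alpha$, the integral in the proposition is at most
$$C\lambda\,\delta^{\gamma'}\sum_{k\ge1}k^Ce^{-(1-\rho-\gamma')k}.$$
The first assertion follows with $\gamma'=\alpha$. The second follows with $\gamma<\gamma'<\min(\alpha,1-\rho)$.

It remains to prove (5). On $S_k$ we have $f\le e^{1-k}$, so for $\varepsilon>1$ the claim follows from $|K_k|\le ek^d$. Let $\varepsilon\le1$. By Lemma 8(a), the set $S_k\cap\{v<\varepsilon\}$ contributes $\preccurlyeq e^{-k}\varepsilon^\beta\le e^{-k}\varepsilon^\alpha$. We are left with $S'=S_k\cap\{v\ge\varepsilon\}$.

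*Step 1: a covering of $S'$.* Let $r=c/k$. By Lemma 6(c), we can choose $c$ so small that $7r\le r_0$ and $|V-V(x)|\le1$ on $E(x,7r)$ for all $x\in K_k$.

Choose a maximal family of points $x_i\in S'$ for which the ellipsoids $E(x_i,r/5)$ are disjoint. The family is finite, because these ellipsoids lie in $K_{k+1}$ and have volume $\gtrsim r^d\varepsilon$. Put
$$E_i=E(x_i,r),\qquad E_i^*=E(x_i,7r),\qquad v_i=v(x_i).$$

If $x\in S'$, then $E(x,r/5)$ meets some $E(x_i,r/5)$. Comparing the norms through a common point gives $|x-x_i|_{x_i}\le4r/5+r/5$. Thus the $E_i$ cover $S'$.

If $y\in E_i^*$, then $E(x_i,r/5)\subset E(y,15r)$ and $v_i\asymp v(y)$. By comparison of volumes, each point $y$ lies in $O(1)$ of the sets $E_i^*$. All these sets lie in
$$U=K_{k+1}\cap\{v\ge2^{-d}\varepsilon\}.$$
For $q\in\{\theta,1\}$ with $q\ne\beta$, it follows that
$$\sum_iv_i^{1-q}\preccurlyeq\int_Uv^{-q}\preccurlyeq1+\varepsilon^{\beta-q}.\tag{6}$$
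For the last inequality, split $U$ into $\{v>1\}$ and dyadic ranges of $v$, and use Lemma 8(a).

*Step 2: one ellipsoid.* Let $T_iz=x_i+r\Sigma_{x_i}^{1/2}z$, and put
$$a_i=\max_{E(x_i,6r)}|V-V(x_i)|\le1,\qquad m_i=f(x_i)r^dv_i\lesssim e^{-k}v_i .$$
Apply Lemma 5 to $f\circ T_i/f(x_i)$ and $g\circ T_i/f(x_i)$, with $\eta=\delta/m_i$. Changing variables back gives
$$\int_{E_i}(f-g)_+\lesssim\delta+(a_im_i)^{1-\theta}\delta^\theta\lesssim e^{-k}\big(\varepsilon+(a_iv_i)^{1-\theta}\varepsilon^\theta\big).\tag{7}$$

*Step 3: summation for $d\ne3$.* Since $\varepsilon\le v_i$ and $a_i\le1$, the right side of (7) is at most $2e^{-k}v_i^{1-\theta}\varepsilon^\theta$. By (6) with $q=\theta$, the sum over $i$ is $\preccurlyeq e^{-k}(\varepsilon^\theta+\varepsilon^\beta)$. This proves (5).

*Step 4: summation for $d=3$.* Here $\theta=\beta=1/2$. By (6) with $q=1$, we have $\sum_i\varepsilon\preccurlyeq\varepsilon^{1/2}$. In view of (7), it suffices to show that
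$$\sum_i(a_iv_i)^{1/2}\preccurlyeq\lambda.\tag{8}$$

Let $G=V\circ T_i$, and assume $a_i>0$. There is $z_0\in B_6$ with $|\nabla G(z_0)|\ge a_i/6$. By convexity,
$$\nabla G(z)\cdot(z-z_0)\ge\nabla G(z_0)\cdot(z-z_0).$$
Hence $|\nabla G(z)|\ge a_i/12$ whenever $z-z_0$ makes an angle at most $\pi/3$ with $\nabla G(z_0)$. Such points fill a subset of $B_7$ of volume $\gtrsim1$. Also $|\nabla G(z)|\le2r|\nabla V|_*(T_iz)$ on $B_7$, by Lemma 6(c). Therefore
$$(a_iv_i)^{1/2}\preccurlyeq\int_{E_i^*}\Big(\frac{|\nabla V|_*}{v}\Big)^{1/2}.$$
By Lemma 6(a), on $U$ we have $I\le k-\log\varepsilon+C=\log(1/\delta)+C$. Bounded overlap of the $E_i^*$ and Lemma 8(b) now give (8). ∎

## 5. The lower bound

All our examples are radial. Fix a nonzero $\psi\in C_c^\infty((0,1))$, and let $\chi=\psi^{(N)}$ with $N=d+2$. For an interval $\Delta=[R,R+\ell]\subset[\frac12,1]$, put
$$u_\Delta(x)=|x|^{1-d}\,\chi\Big(\frac{|x|-R}{\ell}\Big).$$
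Then $\int u_\Delta=0$ and $\|u_\Delta\|_1\asymp\ell$.

**Lemma 10.** *If the boundary of the half-space $H$ has distance $t$ from the origin, then*
$$\Big|\int_Hu_\Delta\Big|\lesssim\ell^{(d+1)/2}\Big(1+\frac{\operatorname{dist}(t,\Delta)}\ell\Big)^{-2}.$$

*Proof.* Since $u_\Delta$ is radial and has integral zero, we may take $H=\{x_1\ge t\}$. With $\Phi(\tau)=\sigma\{e:e_1\ge\tau\}$,
$$\int_Hu_\Delta=\int_\Delta\chi\Big(\frac{r-R}\ell\Big)\Phi(t/r)\,dr .$$
We have $\Phi(\tau)=0$ for $\tau>1$, and
$$|\Phi^{(j)}(\tau)|\lesssim(1-\tau)^{(d-1)/2-j}\qquad(0\le\tau<1,\ 0\le j\le N).$$
Indeed, on $[0,1)$ we have $\Phi=1$ if $d=1$, and $\Phi'(\tau)=-c(1-\tau^2)^{(d-3)/2}$ if $d\ge2$.

For $t\ge R+\ell$, the integral vanishes. For $|t-R|\le\ell$, use $\Phi(t/r)\lesssim\ell^{(d-1)/2}$. For $t<R-\ell$, integrate by parts $N$ times and use $1-t/r\ge R-t$. This gives the bound
$$C\ell^{N+1}(R-t)^{(d-1)/2-N}=C\ell^{(d+1)/2}\Big(\frac{\ell}{R-t}\Big)^{(d+5)/2},$$
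which suffices. ∎

**Lemma 11.** *Let $\Delta_j=[R_j,R_j+\ell_j]\subset[\frac12,1]$ be finitely or countably many intervals with disjoint interiors. Let $b_j>0$ satisfy*
$$\sum_j\frac{b_j(1-R_j)}{\ell_j}\lesssim1.\tag{9}$$
*Then there are $f\in\mathcal F_d$ supported in $B_1$ and $\kappa\asymp1$ such that $f+\kappa\sum_{j\in Z}b_ju_{\Delta_j}\in\mathcal F_d$ for every finite set $Z$ of indices. The density $f$ depends only on the function $Q=\sum_jb_j\ell_j^{-2}\mathbf 1_{\Delta_j}$, up to null sets.*

*Proof.* Define $p$ on $[0,1]$ by $p(r)=1+\int_r^1\int_0^\tau Q(z)\,dz\,d\tau$. It is concave and constant on $[0,\frac12]$. By (9), $1\le p\lesssim1$.

The radial profile of $b_ju_{\Delta_j}$ is supported inside $\Delta_j$ and has second derivative $O(b_j\ell_j^{-2})$. Add these profiles, for $j\in Z$, to $p$ with a sufficiently small dimensional factor. The result is still concave, is constant on $[0,\frac12]$, and equals $1$ at $r=1$. It is therefore nonincreasing and positive.

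The corresponding radial function is concave and positive on $B_1$. Extended by zero, it is log-concave. Divide by its integral, which is $\asymp1$ and does not depend on $Z$. ∎

**Proof of the lower bound in Theorem 1.** Let $\delta$ be small. Given finitely many intervals, take $b_j=\delta\ell_j^{-(d+1)/2}$. If (9) holds, Lemmas 10 and 11 yield $f,g\in\mathcal F_d$ with
$$\|f-g\|_1\asymp\sum_jb_j\ell_j,\qquad\|f-g\|_{\mathcal H}\lesssim\delta\,\sup_{t\ge0}\sum_j\Big(1+\frac{\operatorname{dist}(t,\Delta_j)}{\ell_j}\Big)^{-2}.\tag{10}$$
A row of adjacent intervals of common length $\ell$, at distance $D$ from $t$, contributes $O(\min(1,\ell/D))$ to the last sum. We use three configurations.

*(A) One boundary shell.* Take the single interval $[1-\ell,1]$ with $\ell=\delta^\beta$. Then $b=1$, so (9) holds. We get $\|f-g\|_{\mathcal H}\lesssim\delta$ and $\|f-g\|_1\asymp\delta^\beta$.

*(B) Interior oscillation.* Divide $[\frac12,1]$ into equal intervals of length $\ell\asymp\delta^{2/(d+5)}$. Then $b_j\asymp\ell^2$, so (9) holds. We get $\|f-g\|_{\mathcal H}\lesssim\delta$ and $\|f-g\|_1\asymp\ell^2\asymp\delta^\theta$.

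*(C) Many scales, for $d=3$.* Let $n=\lfloor\frac14\log_2(1/\delta)\rfloor$. For $1\le i\le n$, divide the layer $Y_i=[1-2^{-i},1-2^{-i-1}]$ into equal intervals of length
$$h_i\asymp(n\delta)^{1/4}2^{-i/2}.$$
This is possible for small $\delta$, because $\sum_{i\le n}2^ih_i\lesssim n^{1/4}\delta^{1/8}\to0$.

The layer $Y_i$ contributes $\asymp\delta\,4^{-i}h_i^{-4}\asymp1/n$ to the sum in (9). Hence (9) holds.

For each $t$, all but at most three layers satisfy $\operatorname{dist}(t,Y_i)\ge2^{-i-2}$. So the supremum in (10) is $\lesssim1+\sum_i2^ih_i\lesssim1$. Thus $\|f-g\|_{\mathcal H}\lesssim\delta$, while
$$\|f-g\|_1\asymp\sum_{i=1}^n2^{-i}\delta h_i^{-2}\asymp\sqrt{n\delta}\asymp\sqrt{\delta\log(1/\delta)} .$$

In every dimension we have found pairs with $\|f-g\|_{\mathcal H}\le C\delta$ and $\|f-g\|_1\gtrsim\omega(\delta)$. Replacing $\delta$ by $\delta/C$ proves the lower bound for small $\delta$. The remaining values follow because the supremum in Theorem 1 is nondecreasing in $\delta$. ∎

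## 6. Proof of Theorem 2

Constants may now depend on $f$, $A$ and the chosen exponents. Recall that $f$ is bounded and tends to zero at infinity [16, Corollary 3.4]. Also, $A$ is continuous and $|A(x)|\le C|x|$.

By Lemma 4 there are $r,c_0,\delta_0>0$ such that $g\ge c_0$ on $B_r$ for every $g\in\mathcal F_d$ with $\|f-g\|_{\mathcal H}\le\delta_0$. This includes $g=f$. By log-concavity,
$$g\ge c_0^{\,t}\,g(x)^{1-t}\quad\text{on }B\big((1-t)x,\,tr\big),\qquad x\in\mathbb R^d,\ 0<t<1.\tag{11}$$
Taking $t=\frac12$ and using $\int g=1$ gives a uniform bound $g\le C_0$.

**Part (i).** The right side of (11) is at least $(c_0/C_0)^tg(x)\ge g(x)-Ct$. Lemma 4, with the roles of $f$ and $g$ exchanged, gives
$$f\big((1-t)x\big)\ge g(x)-Ct-C\delta t^{-d}.$$
In the same way, $g((1-t)x)\ge f(x)-Ct-C\delta t^{-d}$. Take $t=\delta^{1/(d+1)}$. The statement about compact sets follows because $f$ is locally Lipschitz on $\operatorname{int}\{f>0\}$.

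**The inequality $\rho_*<1$.** Choose $R$ such that $fe^A\le f(0)/e$ on $\{|x|=R\}$. The function $fe^A$ is log-concave along each ray from the origin. Hence $f(x)e^{A(x)}\le f(0)e^{-|x|/R}$ for $|x|\ge R$. It follows that $fe^{(1+c)A}$ is bounded for some $c>0$, and so $\rho_*\le1/(1+c)$.

**Part (ii).** Fix $\rho\in(\rho_*,1)$ and put $\tilde A=A/\rho$. Since $f^{\rho'}e^A$ is bounded for some $\rho'<\rho$, we have $fe^{\tilde A}\to0$ at infinity. We claim that, after decreasing $\delta_0$,
$$\sup g\,e^{\tilde A}\le C\qquad\text{whenever }g\in\mathcal F_d,\ \|f-g\|_{\mathcal H}\le\delta_0.\tag{12}$$

Let $c_1=c_0\exp(-\max_{B_r}\tilde A)$. Choose $R>r$ such that $f(y)e^{\tilde A(y)}\le c_1/2$ for $|y|\ge(R-r)/2$. Suppose that $g(x)e^{\tilde A(x)}>c_0$ for some $x$ with $|x|=R$. By (11) and sublinearity, every $y\in B(x/2,r/2)$ satisfies
$$g(y)\ge c_0e^{-\tilde A(x/2)}\ge c_1e^{-\tilde A(y)}.$$
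On this ball, therefore, $g-f\ge\frac12c_1\min_{B_R}e^{-\tilde A}>0$. This contradicts (1) if $\delta_0$ is small enough.

Thus $ge^{\tilde A}\le c_0\le g(0)$ on $\{|x|=R\}$. Log-concavity along rays gives $ge^{\tilde A}\le c_0$ outside $B_R$. Inside $B_R$ we use $g\le C_0$. This proves (12).

By (12) and $\sup g\ge c_0$, we have $e^A\le C(\sup g/g)^\rho$ on $\{g>0\}$. The same holds for $f$. Hence
$$\int e^A|f-g|\le C\int_{\{f>0\}}\Big(\frac{\sup f}f\Big)^\rho(f-g)_++C\int_{\{g>0\}}\Big(\frac{\sup g}g\Big)^\rho(g-f)_+ .$$
Apply Proposition 9 to both terms, with $\rho$ sufficiently close to $\rho_*$.

**Part (iii).** *The exponent $1/(d+1)$.* Take $f\propto e^{-|x|}$ and $g\propto\min(e^{-|x|},e^{-h})$. As $h\to0$, we have $\|f-g\|_{\mathcal H}\le\|f-g\|_1=O(h^{d+1})$, whereas $f(0)-g(0)\asymp h$.

*The exponent $\alpha$.* The examples are supported in $B_1$, where $e^A\asymp1$.

For $d\le3$, use configuration (B) with $b_j=\ell^2$. Then $Q=\mathbf 1_{[1/2,1]}$ almost everywhere, so $f$ does not depend on $\ell$. We have $\|f-g\|_{\mathcal H}\lesssim\ell^{(d+5)/2}$ and $\|f-g\|_1\asymp\ell^2$. This excludes every exponent above $\theta=\alpha$.

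For $d\ge4$, apply Lemma 11 with $\Delta_j=[1-2^{-j},1-2^{-j-1}]$ and $b_j=j^{-2}$ for all $j\ge1$. The densities $g_j=f+\kappa b_ju_{\Delta_j}$ satisfy
$$\|f-g_j\|_{\mathcal H}\lesssim2^{-j/\beta},\qquad\|f-g_j\|_1\asymp j^{-2}2^{-j}.$$
This excludes every exponent above $\beta=\alpha$.

*The exponent $1-\rho_*$.* Let $0<\rho<\rho_*$. Choose $x_n$ with $1\le f(x_n)^\rho e^{A(x_n)}\to\infty$. Since $f$ is bounded, $t_n:=A(x_n)/2\to\infty$. By the Hahn–Banach theorem there are linear forms $L_n\le A$ with $L_n(x_n)=A(x_n)$. Put
$$H_n=\{L_n\ge t_n-\max_{B_r}A\},\qquad\delta_n=\int_{H_n}f .$$
Then $\delta_n\to0$, because $A\ge t_n-C$ on $H_n$. Also $H_n\supset B(x_n/2,r/2)$, so (11) gives $\delta_n\ge ce^{-t_n/\rho}$.

The density $g_n=f\mathbf 1_{\mathbb R^d\setminus H_n}/(1-\delta_n)$ is log-concave, and $\|f-g_n\|_{\mathcal H}=\delta_n$. On the other hand,
$$\int e^A|f-g_n|\ge\int_{H_n}e^Af\ge c\,e^{t_n}\delta_n\ge c'\,\delta_n^{1-\rho}.$$
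Since $\rho<\rho_*$ was arbitrary, no exponent above $1-\rho_*$ is possible. ∎

## References

1. I. Bárány and D. G. Larman, Convex bodies, economic cap coverings, random polytopes. *Mathematika* 35 (1988).
2. S. G. Bobkov and F. Götze, Quantified Cramér–Wold continuity theorem for the Kantorovich transport distance. Preprint (2024).
3. U. Brehm, P. Hinow, H. Vogt and J. Voigt, Moment inequalities and central limit properties of isotropic convex bodies. *Math. Z.* 240 (2002).
4. S. Bubeck and R. Eldan, The entropic barrier: exponential families, log-concave geometry, and self-concordance. *Math. Oper. Res.* 44 (2019).
5. M. Cule and R. Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. *Electron. J. Stat.* 4 (2010).
6. I. Diakonikolas, D. M. Kane and A. Stewart, Efficient robust proper learning of log-concave distributions. Preprint (2016).
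7. P. R. Gerber, T. Jiang, Y. Polyanskiy and R. Sun, Density estimation using the perceptron. arXiv:2312.17701.
8. A. Giannopoulos and M. Pafis, Wet-part doubling for log-concave probability measures. arXiv:2611.29020.
9. Q. Han and J. A. Wellner, Approximation and estimation of $s$-concave densities via Rényi divergences. arXiv:1505.00379.
10. A. K. H. Kim and R. J. Samworth, Global rates of convergence in log-concave density estimation. *Ann. Statist.* 44 (2016).
11. B. Klartag, On convex perturbations with a bounded isotropic constant. *Geom. Funct. Anal.* 16 (2006).
12. L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* 30 (2007).
13. A. Marsiglietti and P. Pandey, On the equivalence of statistical distances for isotropic convex measures. arXiv:2112.09009.
14. E. S. Meckes and M. W. Meckes, On the equivalence of modes of convergence for log-concave measures. arXiv:1312.3094.
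15. R. Ranga Rao, Relations between weak and uniform convergence of measures with applications. *Ann. Math. Statist.* 33 (1962).
16. D. Schuhmacher, A. Hüsler and L. Dümbgen, Multivariate log-concave distributions as a nearly parametric model. arXiv:0907.0250.
17. A. Zighem, Sharp comparisons of Wasserstein distances with their sliced variants. arXiv:2612.02888.
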